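\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}

\title[Annular stars and the complex of domains]{Annular stars and automorphisms of the complex of domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCarthy and Papadopoulos showed that, for a compact connected orientable surface of Euler characteristic at most $-3$, the automorphism group of the complex of domains is the semidirect product of a Boolean group of vertex exchanges and the extended mapping class group. We give a short proof. It rests on one observation: among the curves that can be moved off a domain, the boundary curves of the domain are those that cross none of the others. This yields a single proposition which locates the exchanges, lets us recognize annuli, and shows that an automorphism of the truncated complex of domains is determined by its action on curves. Like the original proof, ours uses the theorem of Ivanov, Korkmaz and Luo on the complex of curves. The rest is elementary surface topology.
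\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=S_{g,b}$ denotes a compact, connected, orientable surface with genus $g$ and $b$ boundary components, which we call \emph{holes}. We write $\Gamma^*(S)$ for its extended mapping class group, whose elements are the isotopy classes of all homeomorphisms of $S$. A \emph{curve} is a simple closed curve in the interior of $S$ that neither bounds a disc nor is parallel to a hole.

The group $\Gamma^*(S)$ acts on Harvey's complex of curves $C(S)$ \cite{harvey}, and on a larger complex introduced by McCarthy and Papadopoulos \cite{mp}, whose terminology we follow. A \emph{domain} is a compact connected subsurface $X\neq S$ whose boundary circles are all holes or curves. The \emph{complex of domains} $D(S)$ has the isotopy classes of domains as vertices, and distinct vertices span a simplex when they have pairwise disjoint representatives.

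A pair of pants in $S$ is \emph{biperipheral} if its boundary consists of two holes and one curve. Such a pair of pants and an annular neighborhood of its boundary curve span a \emph{biperipheral edge} of $D(S)$. Deleting from $D(S)$ the vertices given by biperipheral pairs of pants leaves the \emph{truncated complex of domains} $D^2(S)$. Let $\E$ be the set of biperipheral edges, and let $\mathcal{B}(\E)$ be the group of all subsets of $\E$ under symmetric difference. For $\F\subset\E$, the \emph{exchange} $\varphi_\F$ swaps the two ends of every edge in $\F$ and moves no other vertex. Let $B_\E$ be the set of these exchanges. Our purpose is to give a short proof of the main theorem of \cite{mp}.

\begin{thm}[McCarthy--Papadopoulos]\label{thm:main}
Assume that $S$ is none of the surfaces $S_{0,b}$ with $b\leq 4$, $S_{1,b}$ with $b\leq 2$, and $S_{2,0}$. Then the natural maps form a commutative diagram with exact rows, in which the vertical arrows are isomorphisms:
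\[
\begin{array}{ccccccccc}
1&\longrightarrow&\mathcal{B}(\E)&\longrightarrow&\mathcal{B}(\E)\rtimes\Gamma^*(S)&\longrightarrow&\Gamma^*(S)&\longrightarrow&1\\
&&\big\downarrow&&\big\downarrow&&\big\downarrow&&\\
1&\longrightarrow&B_\E&\longrightarrow&\Aut(D(S))&\stackrel{\rho}{\longrightarrow}&\Aut(D^2(S))&\longrightarrow&1.
\end{array}
\]
\end{thm}

Here the middle arrow is $(\F,h)\mapsto\varphi_\F\circ h_*$, where $h_*$ denotes the action of $h$, and $\rho$ is obtained by collapsing each biperipheral edge to its annular end. When $b\leq1$ there are no such edges, and the theorem says that $\Aut(D(S))\simeq\Gamma^*(S)$. The excluded surfaces are exactly those with $2g+b\leq4$, so the hypothesis amounts to
\[
\chi(S)\leq-3.
\]
\emph{We assume this inequality for the rest of the paper.}

The automorphism group of $D(S)$ is also treated in the chapter \cite{mp2}; our comparisons refer to \cite{mp}. Brendle and Margalit \cite{bm} and McLeay \cite{mcleay} have since proved theorems of the same kind for general complexes of regions. Their proofs pass through complexes of separating curves and of dividing sets, and their hypotheses exclude some of the surfaces allowed here.

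The overall strategy below is that of \cite{mp}: collapse the biperipheral edges, recognize annuli by comparing stars, apply the theorem of Ivanov, Korkmaz and Luo, and recover a domain from the curves that miss it. In \cite{mp} this takes separate case analyses for annular vertices (Section 6), for nested and equal annular links (Section 7), and for nested and equal stars (Section 9). Our contribution is to remove these analyses. We work with the set $A(x)$ of curves in the \emph{star} of a vertex $x$, so that annuli behave like all other domains, and we read off the boundary of $x$ from $A(x)$. Two vertices with the same set $A(x)$ are then pieces of one decomposition of $S$, and an Euler characteristic count identifies them. Describing subsurfaces by sets of curves is a familiar device; see the lattice of subsurfaces in \cite[Section 2.1]{bkmm}, which omits pairs of pants, and also \cite{dkn}. No result of \cite{mp} is assumed.

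Section 2 collects what we need about surfaces, and Section 3 fixes notation for the complexes. Section 4 contains the main step, Proposition \ref{prop:key}. In Section 5 we deduce that the automorphisms of $D^2(S)$ come from homeomorphisms, and in Section 6 we finish the proof of Theorem \ref{thm:main}.

\section{Preliminaries on surfaces}

Isotopies are ambient and need not fix $\partial S$ pointwise. We use the same letter for a curve and its isotopy class. Two curves \emph{cross} if their geometric intersection number $i(c,d)$ is nonzero. A \emph{system of curves} is a finite family of disjoint, pairwise nonisotopic curves.

We use the following textbook facts; see \cite[Chapters 1--3]{fm}. Transverse curves that form no bigon realize their intersection number. Disjoint isotopic curves cobound an annulus. Two systems representing the same set of classes are isotopic, and so are their regular neighborhoods. Modulo isotopy relative to the boundary, the homeomorphisms of a pair of pants that fix its boundary pointwise are generated by the boundary twists. Finally, the Dehn twist $t_c$ satisfies
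\begin{equation}\label{eq:twist}
i(t_c^k(d),d)=|k|\,i(c,d)^2.
\end{equation}

The three results of this section are also standard. We include their proofs for completeness.

\begin{lem}\label{lem:dual}
Let $Z$ be a domain or $S$ itself. Each curve of a pants decomposition of $Z$ is crossed by a curve in $Z$ that misses the other curves of the decomposition. Hence every curve in $Z$ not parallel to a boundary circle of $Z$ is crossed by a curve in $Z$, and a domain containing no two crossing curves is an annulus or a pair of pants.
\end{lem}

\begin{proof}
Let $c$ belong to the decomposition, and cut $Z$ along the other curves. The piece containing $c$ is a one-holed torus or a four-holed sphere. It contains a curve $d$ that meets $c$ once or twice and forms no bigon with $c$ in the piece. There is no bigon in $S$ either, since no boundary circle of the piece is null-homotopic in $S$. For the last sentence, extend the given curve to a pants decomposition of $Z$, and note that every domain other than an annulus or a pair of pants has a nonempty pants decomposition.
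\end{proof}

For an isotopy class $x$ of domains, let $\partial x$ be the set of isotopy classes of those boundary circles of a representative that are not holes. This set is nonempty and is represented by a system of curves. A \emph{codomain} of a disjoint union of domains is a component of the closure of its complement. It is again a domain.

\begin{lem}\label{lem:pieces}
Let $N$ be a regular neighborhood of a system of curves representing $\partial x$. If $x$ is the class of an annulus, then $N$ represents $x$. Otherwise, $x$ is represented by a codomain of $N$ that meets every component of $N$. Consequently, distinct classes $x,y$ with $\partial x=\partial y$ have disjoint representatives.
\end{lem}

\begin{proof}
The case of an annulus is clear, so let $X$ be a nonannular representative of $x$. If two boundary curves of $X$ are isotopic, the annulus between them cannot contain $X$, so it is a codomain of $X$. Let $N'$ be the union of these annuli and of thin outer collars of the remaining boundary curves of $X$. Then $X$ is a codomain of $N'$ meeting all of its components. As $N'$ is a regular neighborhood of a system representing $\partial x$, an isotopy carries $N'$ to $N$.

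For the last assertion, use the same $N$ for $x$ and $y$. The resulting representatives have disjoint interiors, and become disjoint after shrinking slightly.
\end{proof}

For other accounts of the next statement, see \cite[Section 5]{im} and the introduction of \cite{luo}.

\begin{prop}\label{prop:faithful}
If $h\in\Gamma^*(S)$ fixes the class of every curve, then $h=1$.
\end{prop}

\begin{proof}
Take crossing curves $c,d$. If $h$ reversed orientation, we would have $t_c(d)=h(t_c(d))=t_c^{-1}(d)$, so $t_c^2(d)=d$, contrary to \eqref{eq:twist}. Thus $h$ preserves orientation.

We next choose a pants decomposition $c_1,\dots,c_n$ in which no pair of pants is glued to itself. If $g\geq1$, build $S$ by gluing $-\chi(S)$ pairs of pants in a cycle and then gluing $2g-2$ of the free circles in pairs; each pair of pants then has at most one hole. If $g=0$, take any decomposition. In that case any two holes are separated by a curve from the $b-2\geq3$ others, so $h$ preserves every set of two holes, and hence every hole.

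Represent $h$ by a homeomorphism preserving each $c_j$. It preserves each pair of pants, because two pairs of pants bounded by the same $c_j$'s would make up all of $S$, giving $\chi(S)=-2$. By the preceding paragraph it also preserves each of their boundary circles. Therefore $h=t_{c_1}^{k_1}\cdots t_{c_n}^{k_n}$ for some integers $k_j$. By Lemma \ref{lem:dual}, some curve $d_j$ crosses $c_j$ and misses the other curves of the decomposition. Then $0=i(h(d_j),d_j)=|k_j|\,i(c_j,d_j)^2$, so every $k_j$ is zero.
\end{proof}

\section{Complexes associated to $S$}

The complexes $D(S)$ and $D^2(S)$ are flag complexes: pairwise adjacent vertices can be made disjoint simultaneously, by straightening their boundary curves in a hyperbolic metric. So their automorphisms are the permutations of the vertices that preserve adjacency and nonadjacency. For a vertex $x$ of $D(S)$, the \emph{star} $\St(x)$ will mean the set of vertices equal or adjacent to $x$.

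We identify a curve with the \emph{annular vertex} given by its regular neighborhood. Then $C(S)$ is the subcomplex of $D^2(S)$ induced by the annular vertices, and $\partial c=\{c\}$ for every curve $c$. The only result we quote beyond textbook facts is the following, which applies whenever $\chi(S)\leq-3$.

\begin{thm}[Ivanov \cite{ivanov}, Korkmaz \cite{korkmaz}, Luo \cite{luo}]\label{thm:ikl}
If $3g+b\geq5$ and $(g,b)\neq(1,2)$, then each automorphism of $C(S_{g,b})$ is induced by a homeomorphism of $S_{g,b}$.
\end{thm}

Let $\pi$ be the map from the vertices of $D(S)$ onto those of $D^2(S)$ that sends each biperipheral pair of pants to its boundary curve and fixes all other vertices. It commutes with the action of $\Gamma^*(S)$. By Lemma \ref{lem:pieces}, a curve bounding two nonisotopic biperipheral pairs of pants would have one on each side, giving $\chi(S)=-2$. Hence the biperipheral edges are pairwise disjoint, and \emph{the fibers of $\pi$ are these edges and the remaining single vertices}.

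\section{Distinguishing vertices of $D(S)$ by their annular stars}

\begin{defn}
The \emph{annular star} $A(x)$ of a vertex $x$ of $D(S)$ is the set of annular vertices in $\St(x)$.
\end{defn}

If $X$ represents $x$, then $A(x)$ is the set of curves that can be isotoped off $X$. This holds even when $x$ is annular, since the core of an annulus can be pushed off it.

\begin{lem}\label{lem:boundary}
Let $x$ be a vertex of $D(S)$. Then:
\begin{enumerate}
\item $\St(x)\subset\St(c)$ for every $c\in\partial x$;
\item $\partial x=\{c\in A(x): c\text{ crosses no element of }A(x)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ represent $x$, and let $c\in\partial x$. Pushing $c$ out of $X$ shows that $c\in A(x)$ and $x\in\St(c)$. Pushing $c$ into $X$ shows that it misses every domain and every curve disjoint from $X$. This proves (1) and the inclusion $\subset$ in (2).

Now let $c\in A(x)\setminus\partial x$. Then $c$ can be placed in a codomain $Z$ of $X$, and it is parallel to no boundary circle of $Z$. By Lemma \ref{lem:dual} it is crossed by a curve in $Z$, and that curve belongs to $A(x)$.
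\end{proof}

\begin{prop}\label{prop:key}
For vertices $x$ and $y$ of $D(S)$, the following conditions are equivalent:
\begin{enumerate}
\item $A(x)=A(y)$;
\item $\pi(x)=\pi(y)$;
\item $\St(x)=\St(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that (1) implies (2). Suppose that $A(x)=A(y)$ and $x\neq y$. By Lemma \ref{lem:boundary}(2), $\partial x=\partial y$. Represent $x$ and $y$ by domains $X$ and $Y$ as in Lemma \ref{lem:pieces}, using the same $N$ for both. Since $X$ and $Y$ can be made disjoint, every curve in $X$ lies in $A(y)=A(x)$, and so can be isotoped off $X$. Thus no two curves in $X$ cross, and $X$ is an annulus or a pair of pants by Lemma \ref{lem:dual}. The same holds for $Y$. They are not both equal to $N$, so we may assume that $X$ is a pair of pants.

If $Y$ were also a pair of pants, every component of $N$ would have $X$ on one side and $Y$ on the other. Then $S=X\cup N\cup Y$ and $\chi(S)=-2$. So $Y=N$ is a single annulus. If $X$ lay on both sides of it, then $S=X\cup N$ and $\chi(S)=-1$. Therefore exactly one boundary circle of $X$ lies on $N$, and the other two are holes. Thus $X$ is biperipheral and $\pi(x)=y=\pi(y)$.

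To show that (2) implies (3), it is enough to prove that $\St(x)=\St(c)$ when $x$ is a biperipheral pair of pants with boundary curve $c$. Lemma \ref{lem:boundary}(1) gives $\St(x)\subset\St(c)$. Conversely, let $w\in\St(c)$. Represent $c$ by an annulus $N$, $x$ by a codomain $X$ of $N$, and $w$ by a domain $W$ disjoint from $N$. Either $W$ misses $X$, or $W\subset X$. In the first case $w\in\St(x)$. In the second, every curve in $X$ is isotopic to $c$, so $\partial w=\partial x$, and $w\in\St(x)$ by Lemma \ref{lem:pieces}.

Finally, (3) implies (1) by definition.
\end{proof}

\section{Automorphisms of $D^2(S)$ come from homeomorphisms}

For a vertex $x$ of $D^2(S)$, write $\St^2(x)$ for the set of vertices of $D^2(S)$ in $\St(x)$. Its annular elements are again those of $A(x)$. The next criterion is the one used in \cite[Section 6]{mp}; here it is a quick consequence of Section 4.

\begin{prop}\label{prop:annular}
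A vertex $x$ of $D^2(S)$ is annular if and only if no other vertex $y$ of $D^2(S)$ satisfies $\St^2(x)\subset\St^2(y)$.
\end{prop}

\begin{proof}
If $x$ is not annular, any $y\in\partial x$ is such a vertex, by Lemma \ref{lem:boundary}(1).

Suppose that $x$ is annular and $\St^2(x)\subset\St^2(y)$. Choose $c\in\partial y$. By Lemma \ref{lem:boundary}(1),
\[
A(x)\subset A(y)\subset A(c).
\]
Thus $c$ crosses no element of $A(x)$. In particular it does not cross $x$, so $c\in A(x)$. Lemma \ref{lem:boundary}(2) now gives $c\in\partial x=\{x\}$. Hence the displayed inclusions are equalities, and Proposition \ref{prop:key} gives $x=\pi(x)=\pi(y)=y$.
\end{proof}

\begin{thm}\label{thm:truncated}
The action of $\Gamma^*(S)$ on $D^2(S)$ defines an isomorphism $\Gamma^*(S)\to\Aut(D^2(S))$.
\end{thm}

\begin{proof}
Injectivity follows from Proposition \ref{prop:faithful}. Let $\varphi\in\Aut(D^2(S))$. By Proposition \ref{prop:annular}, $\varphi$ restricts to an automorphism of $C(S)$, which by Theorem \ref{thm:ikl} is induced by some $h\in\Gamma^*(S)$. Then $\psi=h_*^{-1}\circ\varphi$ fixes every annular vertex. For each vertex $x$ of $D^2(S)$ we therefore have
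\[
A(\psi(x))=\psi(A(x))=A(x).
\]
As $\pi$ is the identity on $D^2(S)$, Proposition \ref{prop:key} gives $\psi(x)=x$. Hence $\varphi=h_*$.
\end{proof}

\section{Automorphisms of $D(S)$}

\begin{prop}\label{prop:exact}
The map $\F\mapsto\varphi_\F$ is an isomorphism from $\mathcal{B}(\E)$ onto a subgroup $B_\E$ of $\Aut(D(S))$. This subgroup is the kernel of a homomorphism $\rho:\Aut(D(S))\to\Aut(D^2(S))$, which is characterized by $\rho(\varphi)\circ\pi=\pi\circ\varphi$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:key}, $\St(x)=\St(\pi(x))$ for every vertex $x$. Since the relation $y\in\St(x)$ is symmetric, it follows that
\begin{equation}\label{eq:collapse}
y\in\St(x)\iff\pi(y)\in\St(\pi(x)).
\end{equation}
So every permutation of the vertices that preserves each fiber of $\pi$ is an automorphism of $D(S)$. By the description of the fibers in Section 3, these permutations are exactly the exchanges $\varphi_\F$, and they form a group isomorphic to $\mathcal{B}(\E)$.

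An arbitrary $\varphi\in\Aut(D(S))$ preserves the relation of having equal stars, so it permutes the fibers of $\pi$, again by Proposition \ref{prop:key}. It thus induces a unique permutation $\rho(\varphi)$ of the vertices of $D^2(S)$ with $\rho(\varphi)\circ\pi=\pi\circ\varphi$, and this is an automorphism by \eqref{eq:collapse}. The map $\rho$ is a homomorphism. Its kernel consists of the automorphisms preserving each fiber, so it is $B_\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\pi$ commutes with the action of $\Gamma^*(S)$, the composition
\[
\Gamma^*(S)\longrightarrow\Aut(D(S))\stackrel{\rho}{\longrightarrow}\Aut(D^2(S))
\]
is the isomorphism of Theorem \ref{thm:truncated}. So $\rho$ is onto, and by Proposition \ref{prop:exact} the lower row of the diagram is exact and split. In particular, every automorphism of $D(S)$ equals $\varphi_\F\circ h_*$ for exactly one pair $(\F,h)$. As $h_*\circ\varphi_\F\circ h_*^{-1}=\varphi_{h_*(\F)}$, the bijection $(\F,h)\mapsto\varphi_\F\circ h_*$ is an isomorphism from $\mathcal{B}(\E)\rtimes\Gamma^*(S)$ to $\Aut(D(S))$. It sends $(\F,1)$ to $\varphi_\F$, and $\rho(\varphi_\F\circ h_*)$ is the action of $h$ on $D^2(S)$, so both squares commute. The upper row is exact by the definition of a semidirect product.
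\end{proof}

\begin{thebibliography}{99}

\bibitem{bkmm} J. Behrstock, B. Kleiner, Y. Minsky and L. Mosher, Geometry and rigidity of mapping class groups, Geom. Topol. 16 (2012), 781--888.

\bibitem{bm} T. E. Brendle and D. Margalit, Normal subgroups of mapping class groups and the metaconjecture of Ivanov, J. Amer. Math. Soc. 32 (2019), 1009--1070.

\bibitem{dkn} V. Disarlo, T. Koberda and J. de la Nuez Gonz\'alez, The model theory of the curve graph, arXiv:2008.10490.

\bibitem{fm} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{harvey} W. J. Harvey, Geometric structure of surface mapping class groups, in \emph{Homological group theory (Durham, 1977)}, London Math. Soc. Lecture Note Ser. 36, Cambridge University Press, 1979, 255--269.

\bibitem{ivanov} N. V. Ivanov, Automorphisms of complexes of curves and of Teichm\"uller spaces, Internat. Math. Res. Notices 1997, no. 14, 651--666.

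\bibitem{im} N. V. Ivanov and J. D. McCarthy, On injective homomorphisms between Teichm\"uller modular groups I, Invent. Math. 135 (1999), 425--486.

\bibitem{korkmaz} M. Korkmaz, Automorphisms of complexes of curves on punctured spheres and on punctured tori, Topology Appl. 95 (1999), 85--111.

\bibitem{luo} F. Luo, Automorphisms of the complex of curves, Topology 39 (2000), 283--298.

\bibitem{mp} J. D. McCarthy and A. Papadopoulos, Automorphisms of the complex of domains, arXiv:math/0606592 (2006).

\bibitem{mp2} J. D. McCarthy and A. Papadopoulos, Simplicial actions of mapping class groups, in \emph{Handbook of Teichm\"uller theory}, Vol. III, European Mathematical Society, 2012.

\bibitem{mcleay} A. McLeay, Geometric normal subgroups in mapping class groups of punctured surfaces, New York J. Math. 25 (2019), 839--888.

\end{thebibliography}

\end{document}
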